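\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\glone}{\mathrm{gl}_1}
\newcommand{\slone}{\mathrm{sl}_1}
\newcommand{\BGL}{B\mathrm{GL}_1}
\newcommand{\can}{\mathrm{can}}
\newcommand{\frob}{\mathrm{frob}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
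\DeclareMathOperator{\fib}{fib}

\title{Spherical Group Rings and the Segal Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Carmeli, Nikolaus and Yuan that the functor $A\mapsto\Sph[A]$ from finitely generated abelian groups to $\E_\infty$-rings is fully faithful. The only deep input is the Segal conjecture for groups of prime order. The main step shows that a strict $p$-th root of unity in a $p$-complete, $p$-completely flat $\Sph$-algebra is determined, up to contractible choice, by its image in $\pi_0$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An abelian group $A$ has a group ring over the sphere spectrum, the $\E_\infty$-ring
\[
\Sph[A]=\Sigma^\infty_+A,
\]
and a homomorphism $A\to B$ induces an $\E_\infty$-map $\Sph[A]\to\Sph[B]$. Integral group rings admit many maps that are not induced by homomorphisms. Carmeli, Nikolaus and Yuan discovered that spherical group rings admit none, and that there are no higher homotopies either.

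\begin{thm}[{\cite[Theorem 1.1]{CNY}}]\label{thm:main}
For finitely generated abelian groups $A$ and $B$, the natural map
\[
\Hom(A,B)\longrightarrow\Map_{\CAlg}(\Sph[A],\Sph[B])
\]
is an equivalence of spaces.
\end{thm}

This paper gives a new proof, which needs neither chromatic homotopy theory nor the theory of $\delta$-rings. It relies on the Segal conjecture for $C_p$, in its topological form (Theorem~\ref{thm:segal}) and in its original form as a computation of Ext groups (Theorem~\ref{thm:lin}). Everything else that we quote is foundational, and no result of \cite{CNY} is assumed.

\subsection{Background and motivation}

An $\E_\infty$-map $\Sph[\Z]\to R$ is called a \emph{strict unit} of $R$. Strict units form a connective spectrum $\Gm(R)$, and Theorem~\ref{thm:main} amounts to the formula $\Gm(\Sph[M])\simeq M$. It is not hard to decide which units of $\Z[M]$ lift to strict units. The difficulty is to show that the lifts are unique, that is, that
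\[
\Gm(\Sph[M])\longrightarrow\Z[M]^\times
\]
has contractible fiber. This property is called \emph{staticity} in \cite{CNY}.

For $M=0$ it was proved by Carmeli \cite{CarPic}. He observed that the Frobenius of a ring spectrum acts on strict units as multiplication by $p$. By the Segal conjecture the Frobenius of $\Sph^\wedge_p$ is invertible, so $p$ acts invertibly on $\Gm(\Sph^\wedge_p)$, and the $p$-complete higher homotopy groups of the sphere cannot contribute. This argument does not suffice for $\Sph[C_p]^\wedge_p$, whose Frobenius factors through the augmentation.

The proof in \cite{CNY} therefore treats finite $p$-groups one chromatic height at a time. It uses the chromatic Fourier transform, higher cyclotomic extensions and the nilpotence theorem, and then assembles the heights by chromatic convergence. Free abelian groups are reached from finite ones by an exact sequence and a deformation theory for units in $\delta$-rings.

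We extract more from the Segal conjecture instead. It provides a retraction
\[
R^{BC_p}\longrightarrow R^{tC_p}\simeq R
\]
of the inclusion of constants. Unlike evaluation at a point, this retraction is \emph{invariant under the rotation action of the circle on $BC_p$}. Rotating a homomorphism out of $BC_p$ changes it by one of its own values. An invariant retraction thus forces homomorphisms from $BC_p$ into the units to be trivial.

\subsection{Outline and further results}

Fix a prime $p$. Most of our work applies to the following class of rings, which contains $\Sph[M]^\wedge_p$ for every abelian group $M$.

\begin{defn}
An $\E_\infty$-ring $R$ is \emph{$p$-flat} if it is connective and $p$-complete, and $R\otimes\F_p$ is discrete.
\end{defn}

The central result says that strict $p$-th roots of unity in such a ring are static.

\begin{thm}\label{thm:roots}
If $R$ is $p$-flat, then the space $\Map_{\Sp}(\F_p,\slone R)$ is contractible. Equivalently, the fibers of $\Map_{\CAlg}(\Sph[C_p],R)\to(\pi_0R)^\times$ are empty or contractible.
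\end{thm}

The paper is arranged as follows.

\textbf{\S\ref{sec:frob}: The Frobenius.} We show that multiplication by $p$ on $M$ induces multiplication by $p$ on the strict units of $\Sph[M]^\wedge_p$. An elementary estimate shows that the only units of $\Z[M]$ with the corresponding property at $p=2$ are the elements of $M$.

\textbf{\S\ref{sec:lines}: Line bundles on $BC_p$.} We prove that an orientable $R$-line bundle on $BC_p$ whose $p$-th power is trivial is itself trivial. One Adem relation shows that the Steenrod operations kill its Thom class, and the Ext computation then lifts this class to a trivialization.

\textbf{\S\ref{sec:roots}: The circle action.} We prove Theorem~\ref{thm:roots} by the rotation argument. The result of \S\ref{sec:lines} is needed only for $\pi_0$.

\textbf{\S\ref{sec:end}: Conclusion.} Theorem~\ref{thm:roots} makes the strict units over $1\in\pi_0R$ a torsion-free group. For group rings, this allows us to invert $p$ in $M$, after which the Frobenius is invertible and Carmeli's argument applies. We obtain slightly more than Theorem~\ref{thm:main}.

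\begin{thm}\label{thm:general}
Let $B$ be an abelian group whose $p$-primary torsion has bounded exponent for each prime $p$. Then $\Hom(A,B)\to\Map_{\CAlg}(\Sph[A],\Sph[B])$ is an equivalence for every abelian group $A$.
\end{thm}

We do not reprove the other results of \cite{CNY}, which concern chromatically complete coefficients and $p$-complete $\delta$-rings.

\begin{rem}[Sources]
The division of the problem into staticity and algebra, and the use of descent along inclusions of groups, come from \cite[\S3]{CNY}. The contents of \S\ref{sub:frob} are known from \cite{NS}, \cite[Proposition 4.5]{CarPic} and \cite[\S5.2]{CNY}, and are reproved for completeness. Lemma~\ref{lem:rankone} replaces \cite[\S2.3]{CNY} by a classical kind of estimate, in the tradition of Kronecker and Higman \cite{Hig}.

The Adams spectral sequence in \S\ref{sec:lines} is a twisted form of Lin's \cite{Lin}, and we handle infinite rank as in \cite{BS}. For $R=\Sph^\wedge_p$ that section concerns spherical fibrations over $BC_p$, a well-studied subject (see \cite{OY} and its references), and we claim no novelty in that case. The closest earlier work to Theorem~\ref{thm:roots} that we know, besides \cite{CarPic,CNY}, is \cite{CarJ}. It restricts maps into the units of the sphere by means of Lee's theorem on the stable cohomotopy of Eilenberg--MacLane spaces. The circle action on the Tate construction is standard \cite{NS}, but we have not seen it applied to units as in \S\ref{sec:roots}.
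\end{rem}

\subsection{Conventions}

Abelian groups are regarded as discrete spectra. We write $\Map$ for mapping spaces, $\map$ for mapping spectra, and $X^{Y}=\map(\Sigma^\infty_+Y,X)$ for a space $Y$. The functor $\glone$ from $\E_\infty$-rings to connective spectra is right adjoint to $X\mapsto\Sigma^\infty_+\Omega^\infty X$, and $\BGL R=\Omega^\infty\Sigma\glone R$ classifies local systems of free $R$-modules of rank one \cite{ABGHR}. We put $\slone R=\tau_{\ge1}\glone R$ and
\[
\Gm(R)=\tau_{\ge0}\map(\Z,\glone R),\qquad
\Gm^1(R)=\tau_{\ge0}\map(\Z,\slone R).
\]
Thus $\Gm^1(R)$ is the fiber of $\Gm(R)\to(\pi_0R)^\times$ in connective spectra.

We use freely that a spectrum is $p$-complete if and only if its homotopy groups are derived $p$-complete, and that a derived $p$-complete group which is $p$-divisible is zero. For connective spectra, $p$-completion agrees with $\F_p$-localization and with $\F_p$-nilpotent completion \cite{Bou}.

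\section{Rank $1$ units and the Frobenius}\label{sec:frob}

In this section we find the constraint that a strict unit of a group ring satisfies. For an abelian group $M$, let $[p]$ denote the endomorphism of $\Z[M]$, $\Sph[M]$ or $\Sph[M]^\wedge_p$ induced by multiplication by $p$ on $M$.

\subsection{Rank $1$ units in group rings}

The algebraic part of the proof needs only the prime $2$.

\begin{lem}\label{lem:rankone}
If $u\in\Z[M]$ is nonzero and $[2](u)=u^2$, then $u$ is the basis element $[m]$ for some $m\in M$.
\end{lem}

\begin{proof}
Write $u=\sum a_m[m]$, and let $\chi\colon M\to U(1)$ be a character. Since $u^{2^k}=[2]^k(u)$, we have
\[
|\chi(u)|^{2^k}=\Big|\sum a_m\chi(m)^{2^k}\Big|\le\sum|a_m|
\]
for all $k$, so $|\chi(u)|\le1$. Averaging $|\chi(u)|^2$ over the compact group of characters gives $\sum a_m^2\le1$. Hence $u=\pm[m]$, and the equation $[2](u)=u^2$ excludes the minus sign.
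\end{proof}

\subsection{The Frobenius on strict units}\label{sub:frob}

An $\E_\infty$-ring $R$ has two natural $\E_\infty$-maps to the Tate construction for the trivial $C_p$-action \cite[\S IV.1]{NS}:
\[
\can\colon R\to R^{hC_p}\to R^{tC_p},\qquad
\frob\colon R\xrightarrow{\Delta}(R^{\otimes p})^{tC_p}\to R^{tC_p}.
\]
Here $\Delta$ is the Tate diagonal, a lax symmetric monoidal transformation. The map $\can$ is defined for every spectrum. We quote the following form of the theorem of Lin and Gunawardena.

\begin{thm}[{Segal conjecture; \cite[\S6]{Yuan}, see also \cite[Theorem 1.2]{BS}}]\label{thm:segal}
If $X$ is the $p$-completion of a direct sum of copies of $\Sph$, then $\can\colon X\to X^{tC_p}$ is an equivalence.
\end{thm}

This applies to every $p$-flat ring $R$. Indeed, lifting a basis of $\pi_0R/p$ gives a map $\bigoplus\Sph\to R$ which is an isomorphism on mod $p$ homology.

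\begin{lem}\label{lem:frob}
For an abelian group $M$, the $\E_\infty$-maps $\frob$ and $\can\circ[p]$ from $\Sph[M]$ to $\Sph[M]^{tC_p}$ are homotopic.
\end{lem}

\begin{proof}
The identity functor of spaces is corepresented by the unit, so it is initial among lax symmetric monoidal endofunctors of spaces \cite[\S6]{Nik}. Therefore the restriction of $\Delta$ along $Y\to\Omega^\infty\Sigma^\infty_+Y$ agrees, as a lax symmetric monoidal transformation, with the composite
\[
Y\xrightarrow{\text{diagonal}}(Y^p)^{hC_p}\longrightarrow\Omega^\infty\big((\Sigma^\infty_+Y)^{\otimes p}\big)^{tC_p}.
\]
Take $Y=M$ and compose with the multiplication. We find that $\frob$ is adjoint to the map of $\E_\infty$-monoids
\[
M\longrightarrow(M^p)^{hC_p}\longrightarrow M^{hC_p}\longrightarrow\Omega^\infty\Sph[M]^{tC_p}.
\]
As $M$ is discrete, $M^{hC_p}=M$. The first two maps compose to multiplication by $p$, and the third is adjoint to $\can$.
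\end{proof}

\begin{prop}\label{prop:frob}
The endomorphism $[p]$ of $R=\Sph[M]^\wedge_p$ induces multiplication by $p$ on $\pi_0\Gm(R)$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:segal}, $\can\colon R\to R^{tC_p}$ is an equivalence. In particular $R^{tC_p}$ is $p$-complete, so the homotopy $\frob\simeq\can\circ[p]$ extends from $\Sph[M]$ to $R$. For a strict unit $x\colon\Sph[\Z]\to R$, naturality and Lemma~\ref{lem:frob} for the group $\Z$ give
\[
\can\circ[p]\circ x\simeq\frob\circ x\simeq x^{tC_p}\circ\frob\simeq x^{tC_p}\circ\can\circ[p]\simeq\can\circ x\circ[p].
\]
Hence $[p]\circ x\simeq x\circ[p]$, and the right side represents $p$ times the class of $x$.
\end{proof}

\section{Line bundles on $BC_p$}\label{sec:lines}

Throughout this section $R$ is $p$-flat, and $\kappa$ denotes the discrete ring $R\otimes\F_p=\pi_0R/p$.

\begin{defn}
A \emph{line bundle} is an $R$-module $L$ with a $C_p$-action whose underlying module is equivalent to $R$. It is \emph{orientable} if $C_p$ acts trivially on $\pi_0L/p$.
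\end{defn}

Equivalence classes of line bundles form the group $[BC_p,\BGL R]$ under $\otimes_R$. Our goal is the following statement.

\begin{thm}\label{thm:lines}
If $L$ is an orientable line bundle and $L^{\otimes_Rp}$ is trivial, then $L$ is trivial.
\end{thm}

We compute the Steenrod operations on the Thom class in \S\ref{sub:thom}, record the vanishing of some Ext groups in \S\ref{sub:ext}, and combine the two in \S\ref{sub:lift}.

\subsection{The Thom class}\label{sub:thom}

Let $\cA$ be the mod $p$ Steenrod algebra and $H=H^*(BC_p;\F_p)$. For odd $p$ we have $H=\Lambda(e)\otimes\F_p[y]$, where $|e|=1$ and $y=\beta e$. For $p=2$ we have $H=\F_2[y]$ with $|y|=1$, and we write $P^i$ for $\mathrm{Sq}^i$. In both cases $P^i(y^m)=\binom{m}{i}y^{m+(p-1)i}$.

For a line bundle $L$, put
\[
\cH^*(L)=\pi_{-*}(L\otimes\F_p)^{hC_p}.
\]
This is an $\cA$-module through the factor $\F_p$, and the products $\cH^*(L)\otimes\cH^*(L')\to\cH^*(L\otimes_RL')$ satisfy the Cartan formula. For the trivial bundle we get $\cH^*(R)=H\otimes\kappa$, with $\cA$ acting on the first factor.

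If $L$ is orientable, then the discrete $\kappa$-module $L\otimes\F_p$ is equivariantly isomorphic to $\kappa$. So $\cH^*(L)$ is a free $H\otimes\kappa$-module on a class $U\in\cH^0(L)$, the \emph{Thom class}.

\begin{lem}\label{lem:thom}
Under the hypotheses of Theorem~\ref{thm:lines}, every Steenrod operation of positive degree kills $U$. Consequently $\cH^*(L)\cong H\otimes\kappa$ as $\cA$-modules.
\end{lem}

\begin{proof}
Write $P^iU=a_iy^{(p-1)i}U$ with $a_i\in\kappa$ and $a_0=1$. Since $L^{\otimes_Rp}$ is trivial, its Thom class $U^p$ is identified with a unit of $\cH^0(R)=\kappa$, and is killed by $P^i$ for $i>0$. The Cartan formula gives $\big(\sum a_iy^{(p-1)i}\big)^p=1$. Hence $a_i^p=0$ for $i>0$.

Suppose that $n>0$ is minimal with $a_n\ne0$, and put $m=(p-1)n$. Consider the Adem relation
\[
P^mP^n=\sum_{0\le c\le m/p}(-1)^{m+c}\binom{(p-1)(n-c)-1}{m-pc}P^{m+n-c}P^c.
\]
The coefficient for $c=0$ is $\pm\binom{m-1}{m}=0$. The other terms have $0<c<n$, so they kill $U$. Therefore
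\[
0=P^mP^nU=P^m(a_ny^mU)=a_n\Big(1+\sum_{i=1}^m\binom{m}{i}a_i\Big)y^{pm}U.
\]
The expression in parentheses is a unit, because the $a_i$ with $i>0$ are nilpotent. So $a_n=0$, a contradiction.

Finally, for odd $p$ write $\beta U=beU$ with $b\in\kappa$. Then $0=\beta\beta U=byU$, so $b=0$. The last assertion follows from the Cartan formula.
\end{proof}

\subsection{A vanishing of Ext groups}\label{sub:ext}

We grade $\cA$-modules cohomologically, so that $\Sigma$ raises degrees by one, and $\Ext^{s,t}_\cA$ is derived from homomorphisms that lower degrees by $t$. If $N$ is concentrated in degrees $\ge c$, a minimal resolution shows that $\Ext^{s,t}_\cA(N,\F_p)=0$ for $t-s<c$.

Let $\widehat H=H[y^{-1}]$, with the $\cA$-action extended by the Cartan formula. The computation behind the Segal conjecture for $C_p$ reads as follows.

\begin{thm}[{\cite{LDMA} for $p=2$; \cite[\S1]{AGM} for all $p$}]\label{thm:lin}
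There is a nonzero $\cA$-linear map $\epsilon\colon\Sigma\widehat H\to\F_p$, and it induces an isomorphism on $\Ext_\cA^{*,*}(-,\F_p)$.
\end{thm}

\begin{cor}\label{cor:ext}
We have $\Ext^{s,t}_\cA(\F_p,H\otimes\kappa)=0$ for $t<s$.
\end{cor}

\begin{proof}
The vector space $\kappa$ is a retract of a product of copies of $\F_p$. As $H$ has finite type, $H\otimes\kappa$ is a retract of a product of copies of $H$. So we may assume that $\kappa=\F_p$.

Let $N=\Sigma(\widehat H/H)$. Multiplication followed by $\epsilon$ is an $\cA$-linear pairing $H\otimes N\to\F_p$. It is perfect, since it pairs $H^n$ with $\widehat H^{-1-n}$ for $n\ge0$. Thus $H\cong\Hom(N,\F_p)$, and the tensor--Hom adjunction over the Hopf algebra $\cA$ gives $\Ext_\cA(\F_p,H)\cong\Ext_\cA(N,\F_p)$. Now consider the exact sequence
\[
\Ext_\cA^{s-1,t}(\Sigma H,\F_p)\longrightarrow\Ext_\cA^{s,t}(N,\F_p)\longrightarrow\Ext_\cA^{s,t}(\Sigma\widehat H,\F_p).
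\]
For $t<s$, the first group vanishes because $\Sigma H$ is concentrated in degrees $\ge1$. The third is $\Ext^{s,t}_\cA(\F_p,\F_p)=0$ by Theorem~\ref{thm:lin}.
\end{proof}

\subsection{Lifting the Thom class}\label{sub:lift}

\begin{proof}[Proof of Theorem~\ref{thm:lines}]
Let $F_s=\fib(\Sph\to\F_p)^{\otimes s}$ be the Adams tower of the sphere, with layers $K_s=F_s/F_{s+1}=F_s\otimes\F_p$. Each $K_s$ is a connective sum of shifts of $\F_p$, of finite type, and the modules $Q_s=H^*(\Sigma^sK_s;\F_p)$ form a free $\cA$-resolution of $\F_p$. Put
\[
Y_s=(L\otimes\Sph/F_{s+1})^{hC_p}.
\]
Since $L$ is connective and $p$-complete, $L^{hC_p}\simeq\lim_sY_s$. By connectivity, $L\otimes K_s$ is also the \emph{product} of the corresponding shifts of $L\otimes\F_p$. The spectral sequence of the tower therefore has
\[
E_1^{s,t}=\pi_{t-s}(L\otimes K_s)^{hC_p}=\Hom^t_\cA(Q_s,\cH^*(L)),\qquad
E_2^{s,t}=\Ext^{s,t}_\cA(\F_p,\cH^*(L)).
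\]
By Lemma~\ref{lem:thom}, the class $U\in\pi_0Y_0$ is a $d_1$-cycle, so it lifts to $\pi_0Y_1$. By Lemma~\ref{lem:thom} and Corollary~\ref{cor:ext}, $E_2^{s+1,s}=0$ for all $s$.

Suppose that $u_s\in\pi_0Y_s$ lifts $U$, with $s\ge1$. The obstruction to lifting $u_s$ to $Y_{s+1}$ is a $d_1$-cycle in $E_1^{s+1,s}$, hence a boundary. We can remove it by changing $u_s$ by the image of an element of $E_1^{s,s}$, which does not affect the image of $u_s$ in $\pi_0Y_{s-1}$. Induction produces an element of $\lim_s\pi_0Y_s$ over $U$, and this lifts to a class in $\pi_0L^{hC_p}$.

That class defines an equivariant map of $R$-modules $R\to L$. After tensoring with $\F_p$ it sends $1$ to the generator $U$, so it becomes an equivalence. Both modules are connective and $p$-complete, so $R\to L$ is an equivalence.
\end{proof}

\section{Staticity for strict roots of unity}\label{sec:roots}

We now prove Theorem~\ref{thm:roots} and draw its consequences for strict units.

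\subsection{The circle action}

Let $\T$ be the circle group and $\overline\T=\T/C_p$. The fibration $BC_p\to B\T\to B\overline\T$ gives an action of $\overline\T$ on $BC_p$, whose orbits generate $\pi_1BC_p$. For a spectrum $X$ it induces an action on $X^{BC_p}=X^{hC_p}$. The inclusion of constants $c\colon X\to X^{BC_p}$ is equivariant for the trivial action on $X$.

Any spectrum $Z$ with a $\overline\T$-action has an operator
\[
d\colon\Sigma Z\longrightarrow Z,
\]
the restriction of the action map along $\Sigma\Sph\simeq\fib(\Sigma^\infty_+\overline\T\to\Sph)\to\Sigma^\infty_+\overline\T$. It commutes with equivariant maps, and it is null when the action is trivial.

A map $f\colon\F_p\to\glone R$ deloops to a map $BC_p\to\BGL R$. We denote the resulting line bundle by $L_f$.

\begin{prop}\label{prop:circle}
Let $R$ be an $\E_\infty$-ring for which $\can\colon R\to R^{tC_p}$ is an equivalence, and let $f\colon\Sigma^k\F_p\to\glone R$ be a map of spectra with $k\ge0$. If $k=0$, assume that $L_f$ is trivial. Then $f$ is null.
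\end{prop}

\begin{proof}
The map $R^{hC_p}\to R^{tC_p}$ is a $\overline\T$-equivariant map of $\E_\infty$-rings \cite[\S I.3]{NS}. Its composite with $c$ is $\can$, which is therefore an equivariant equivalence from $R$ with the trivial action. So $c\colon R\to R^{BC_p}$ has an equivariant $\E_\infty$-retraction. Put $X=\glone R$ and $Y=\glone(R^{BC_p})=\tau_{\ge0}(X^{BC_p})$. Applying $\glone$, we obtain equivariant maps
\[
X\xrightarrow{\ c\ }Y\xrightarrow{\ \Phi\ }X,\qquad\Phi\circ c\simeq\mathrm{id}.
\]
As the action on $X$ is trivial, $\Phi\circ d\simeq d\circ\Sigma\Phi$ is null. It thus suffices to factor $c\circ f$ through $d\colon\Sigma Y\to Y$.

Let $W=\Sigma^k\F_p$. The operator $d$ on $W^{BC_p}$ is $\F_p$-linear. It induces a map
\[
H^1=\pi_{k-1}W^{BC_p}\longrightarrow\pi_kW^{BC_p}=H^0,
\]
which up to sign is evaluation on an orbit, and so is an isomorphism. Since $W$ is a shift of the free $\F_p$-module of rank one, there is an $\F_p$-linear map $\iota\colon\Sigma^{-1}W\to W^{BC_p}$ with $d\circ\Sigma\iota\simeq c$. By naturality, the composite
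\[
g\colon\Sigma^{-1}W\xrightarrow{\ \iota\ }W^{BC_p}\xrightarrow{f^{BC_p}}X^{BC_p}
\]
satisfies $d\circ\Sigma g\simeq c\circ f$ as maps $W\to X^{BC_p}$.

We claim that $g$ lifts to the connective cover $Y$. For $k\ge1$ this holds because $\Sigma^{-1}W$ is connective. For $k=0$ the only obstruction is the induced homomorphism
\[
\pi_{-1}g\colon\F_p\longrightarrow\pi_{-1}X^{BC_p}=[BC_p,\BGL R].
\]
Its image is generated by the class of $L_f$, so it is zero by assumption.

Choose a lift $\tilde g\colon\Sigma^{-1}W\to Y$. The maps $d\circ\Sigma\tilde g$ and $c\circ f$ from $W$ to $Y$ become homotopic in $X^{BC_p}$. Since $W$ is connective, they are homotopic in $Y$. Hence
\[
f\simeq\Phi\circ c\circ f\simeq\Phi\circ d\circ\Sigma\tilde g\simeq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:roots}]
We must show that $[\Sigma^k\F_p,\slone R]=0$ for $k\ge0$. This group injects into $[\Sigma^k\F_p,\glone R]$, because $[\Sigma^{k+1}\F_p,(\pi_0R)^\times]=0$. So let $f\colon\Sigma^k\F_p\to\glone R$ be a map that factors through $\slone R$.

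If $k=0$, then $L_f$ is orientable because $\pi_0f=0$, and $L_f^{\otimes_Rp}\simeq L_{pf}$ is trivial because $pf\simeq0$. By Theorem~\ref{thm:lines}, $L_f$ is trivial. For every $k\geq 0$, Theorem~\ref{thm:segal} and Proposition~\ref{prop:circle} now show that $f$ is null.
\end{proof}

\subsection{Consequences for strict units}

\begin{cor}\label{cor:discrete}
If $R$ is $p$-flat, then $\Gm(R)$ is discrete. Its subgroup $\Gm^1(R)$ is derived $p$-complete and has no $p$-torsion.
\end{cor}

\begin{proof}
The homotopy groups of $\slone R$ are the positive homotopy groups of $R$, so $\slone R$ is $p$-complete. Hence so is $F=\map(\Z,\slone R)$. The fiber of $p\colon F\to F$ is $\map(\F_p,\slone R)$, which has no homotopy in degrees $\ge0$ by Theorem~\ref{thm:roots}. So $p$ is injective on $\pi_0F$ and bijective on $\pi_kF$ for $k>0$. These groups are derived $p$-complete, so $\pi_kF=0$ for $k>0$. The claims follow from the fiber sequence $\Gm^1(R)\to\Gm(R)\to(\pi_0R)^\times$.
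\end{proof}

\section{Strict units and maps of spherical group rings}\label{sec:end}

It remains to specialize to group rings. We prove staticity after $p$-completion in \S\ref{sub:pcomplete}, and deduce the main theorem in \S\ref{sub:integral}.

\subsection{Group rings over the $p$-complete sphere}\label{sub:pcomplete}

By Corollary~\ref{cor:discrete}, the formula
\[
G(M)=\Gm^1(\Sph[M]^\wedge_p)
\]
defines a functor from abelian groups to derived $p$-complete abelian groups without $p$-torsion. By Proposition~\ref{prop:frob}, it takes multiplication by $p$ to multiplication by $p$.

\begin{lem}\label{lem:injective}
The functor $G$ preserves injections.
\end{lem}

\begin{proof}
For $M\subseteq N$, let $N^\bullet$ be the cosimplicial abelian group whose $k$-th term is the pushout $N\oplus_M\dots\oplus_MN$ of $k+1$ copies of $N$. The ring $\Z[N]$ is free, hence faithfully flat, over $\Z[M]$, and $\Z[N^\bullet]$ is its Amitsur complex. It follows that
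\[
\pi_n\Sph[N^\bullet]=\pi_n\Sph[M]\otimes_{\Z[M]}\Z[N^\bullet]
\]
is a resolution of $\pi_n\Sph[M]$ for each $n$. Therefore $\Sph[M]\simeq\Tot\Sph[N^\bullet]$. Both $p$-completion and $\Omega^\infty\Gm$ preserve limits, so
\[
\Omega^\infty\Gm(\Sph[M]^\wedge_p)\simeq\Tot\Omega^\infty\Gm(\Sph[N^\bullet]^\wedge_p).
\]
All these spaces are discrete by Corollary~\ref{cor:discrete}, and the limit of a cosimplicial set is a subset of its zeroth term. So $\Gm(\Sph[M]^\wedge_p)\to\Gm(\Sph[N]^\wedge_p)$ is injective, and so is its restriction to $G(M)$.
\end{proof}

\begin{prop}\label{prop:static}
If the $p$-primary torsion of $M$ has bounded exponent, then $G(M)=0$.
\end{prop}

\begin{proof}
Choose $r$ such that $p^r$ kills the $p$-primary torsion. The endomorphism $G(p^r)=p^r$ of $G(M)$ is injective and factors through $G(p^rM)$, so $G(M)$ embeds in $G(p^rM)$. The group $p^rM$ has no $p$-torsion, so it embeds in $M[1/p]$. By Lemma~\ref{lem:injective}, $G(M)$ then embeds in $G(M[1/p])$. The last group is derived $p$-complete, and $p=G(p)$ acts invertibly on it. Hence it is zero.
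\end{proof}

\subsection{Group rings over the sphere}\label{sub:integral}

\begin{thm}\label{thm:units}
Let $M$ be an abelian group whose $p$-primary torsion has bounded exponent for each prime $p$. Then the tautological map $M\to\Omega^\infty\Gm(\Sph[M])$ is an equivalence.
\end{thm}

\begin{proof}
For $n>0$ the group $\pi_n\Sph$ is finite. So $\pi_n\Sph[M]=\pi_n\Sph\otimes\Z[M]$ is the product of its $p$-primary parts, which are the groups $\pi_n(\Sph[M]^\wedge_p)$. Thus
\[
\slone\Sph[M]\simeq\prod_p\slone(\Sph[M]^\wedge_p),
\]
and Proposition~\ref{prop:static} gives $\Gm^1(\Sph[M])\simeq0$. Consequently $\Gm(\Sph[M])$ is a discrete subgroup of $\Z[M]^\times$. It contains $M$.

Conversely, let $u$ lie in this subgroup. By Proposition~\ref{prop:frob}, the equation $[2](u)=u^2$ holds in $\pi_0(\Sph[M]^\wedge_2)=\Z[M]^\wedge_2$. It then holds in the subring $\Z[M]$, and Lemma~\ref{lem:rankone} shows that $u\in M$.
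\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:general} and~\ref{thm:main}]
By adjunction, the map in Theorem~\ref{thm:general} is the composite
\[
\Map_{\Z}(A,B)\longrightarrow\Map_{\Sp}(A,B)\longrightarrow\Map_{\Sp}(A,\glone\Sph[B]),
\]
where the first term is the mapping space of $\Z$-module spectra. This composite is defined and natural for all connective $\Z$-module spectra $A$, and its source and target take colimits in $A$ to limits. It is an equivalence for $A=\Z$ by Theorem~\ref{thm:units}. Since $\Z$ generates the connective $\Z$-modules under colimits, it is an equivalence for all $A$. This proves Theorem~\ref{thm:general}. A finitely generated abelian group has finite torsion, so Theorem~\ref{thm:main} is a special case.
\end{proof}

\begin{thebibliography}{ABGHR14}

\bibitem[ABGHR14]{ABGHR}
M.~Ando, A.~J. Blumberg, D.~Gepner, M.~J. Hopkins and C.~Rezk,
\emph{Units of ring spectra, orientations, and Thom spectra via rigid infinite loop space theory}, and \emph{An $\infty$-categorical approach to $R$-line bundles, $R$-module Thom spectra, and twisted $R$-homology},
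J. Topol. \textbf{7} (2014), 1077--1117 and 869--893.

\bibitem[AGM85]{AGM}
J.~F. Adams, J.~H. Gunawardena and H.~Miller,
\emph{The Segal conjecture for elementary abelian $p$-groups},
Topology \textbf{24} (1985), 435--460.

\bibitem[Bou79]{Bou}
A.~K. Bousfield,
\emph{The localization of spectra with respect to homology},
Topology \textbf{18} (1979), 257--281.

\bibitem[BS24]{BS}
R.~Burklund and V.~Subramanian,
\emph{A note on the Segal conjecture for large objects},
arXiv:2403.06724.

\bibitem[Car22]{CarPic}
S.~Carmeli,
\emph{On the strict Picard spectrum of commutative ring spectra},
arXiv:2208.03073.

\bibitem[Car23]{CarJ}
S.~Carmeli,
\emph{On the non-existence of $J$-homomorphisms of higher height},
arXiv:2309.12734.

\bibitem[CNY24]{CNY}
S.~Carmeli, T.~Nikolaus and A.~Yuan,
\emph{Maps between spherical group rings},
arXiv:2405.06448.

\bibitem[Hig40]{Hig}
G.~Higman,
\emph{The units of group-rings},
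Proc. London Math. Soc. (2) \textbf{46} (1940), 231--248.

\bibitem[LDMA80]{LDMA}
W.~H. Lin, D.~M. Davis, M.~E. Mahowald and J.~F. Adams,
\emph{Calculation of Lin's Ext groups},
Math. Proc. Cambridge Philos. Soc. \textbf{87} (1980), 459--469.

\bibitem[Lin80]{Lin}
W.~H. Lin,
\emph{On conjectures of Mahowald, Segal and Sullivan},
Math. Proc. Cambridge Philos. Soc. \textbf{87} (1980), 449--458.

\bibitem[Nik16]{Nik}
T.~Nikolaus,
\emph{Stable $\infty$-operads and the multiplicative Yoneda lemma},
arXiv:1608.02901.

\bibitem[NS18]{NS}
T.~Nikolaus and P.~Scholze,
\emph{On topological cyclic homology},
Acta Math. \textbf{221} (2018), 203--409.

\bibitem[OY18]{OY}
C.~Okay and E.~Yal\c{c}{\i}n,
\emph{Dimension functions for spherical fibrations},
Algebr. Geom. Topol. \textbf{18} (2018), 3907--3941.

\bibitem[Yua23]{Yuan}
A.~Yuan,
\emph{Integral models for spaces via the higher Frobenius},
J. Amer. Math. Soc. \textbf{36} (2023), 107--175.

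\end{thebibliography}

\end{document}
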